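\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cg}{\mathfrak{g}}
\newcommand{\cm}{\mathfrak{m}}
\newcommand{\id}{{\rm id}}
\newcommand{\cop}{{\rm cop}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\triangleright}
\newcommand{\bicross}{{\blacktriangleright\!\!\!\triangleleft}}
\newcommand{\ud}{\mathbin{\underline{\cdot}}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\begin{document}
\parskip 4pt

\title{A direct proof of the twisting equivalence of the quantum double and its semidual}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Majid and Osei that, for a factorisable Hopf algebra $H$, the quantum double $D(H)$ acting on $H$ is a twist of its semidual $H^\cop\bicross H$ acting on $H^*$. The proof rests on two identities for the projections $D(H)\to H$ and uses no braided Hopf algebras. We also derive the equivalence of the 2+1 spin and bicrossproduct models from the Gauss decomposition of a $2\times2$ matrix, with no $q$-deformation or limit. This gives the R-matrix as a product of four exponentials and corrects an exponent in the original formulae.
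\end{abstract}

\section{Introduction and Motivation}

We will give direct proofs of the two twisting results of Majid and Osei \cite{MO}. Their Theorem~2.2 says that for factorisable $H$ the double $D(H)$ acting on $H$ is isomorphic to a twist of its semidual \cite{MaSch}, the bicrossproduct $H^\cop\bicross H$ acting on $H^*$. Their Corollary~3.1 says that the spin model $[x_\mu,x_\nu]=\imath\lambda\eps_{\mu\nu\rho}x_\rho$ \cite{BatMa} is likewise a twist of the 2+1 bicrossproduct model $[x_i,x_0]=\imath\lambda x_i$ \cite{MaRue}. In \cite{MO} the theorem is assembled from quantum Wick rotation \cite{Ma:euc}, the structure theorem for the double of a factorisable Hopf algebra \cite{RS}, \cite[Thm~7.3.5]{Ma:book}, and the theorem that the quantum Killing form $Q$ is a map of braided Hopf algebras \cite[Prop.~7.4.3]{Ma:book}. A further lemma passes from the braided coproduct to the action of the double. The corollary is reached by writing everything out for $U_q(su_2)$ and taking a singular scaling limit.

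Our proof assumes none of these results. The main observation is that $\phi\in H$ is determined by the numbers $\eps(d\la\phi)$, $d\in D(H)$, and that $Q$ preserves these numbers. Covariance and multiplicativity of $Q$ then take one line each. This is a form of Frobenius reciprocity, and the identity behind it also shows that the map of Hopf algebras is bijective. The twist is made in one step, directly from the cross relations of the double. The closest earlier treatment is by Donin and Mudrov \cite{DM}. They construct the same twist in two stages and the Hopf algebra map out of $D(H)$, and they show that $Q$ is a map of $H$-module algebras by composing a coaction with the counit. Our argument develops their use of the counit so as to cover the whole double. The map out of $D(H)$ and its bijectivity go back to \cite{RS}, with proofs in \cite{Ma:book,Sch}, and its description by two projections is as in \cite{Sch}. We reprove these facts so that nothing is left to citation.

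For the 2+1 models we work at $q=1$ from the start. The momenta form a matrix with Gauss decomposition $u=gf$, as is familiar for dual Poisson--Lie groups \cite{STS}. The twist is simply $f^{-1}$, and the R-matrix is the product of $g^{-1}$ and $f^{-1}$ placed in opposite tensor factors. Analogous formulae for bicrossproducts of finite groups are due to Lu, Yan and Zhu \cite{LYZ}. One correction emerges: the exponent $\alpha-1$ in \cite[Cor.~3.1]{MO} must be $\ln\alpha$. We prove the corrected statement and show that the uncorrected twist is not a cocycle.

Section~2 proves the general theorem and Section~3 treats the 2+1 models. Section~4 checks the first order terms against the Lie bialgebra results of \cite{MO}.

\section{Hopf algebra isomorphisms from two projections}

Hopf algebras are over a field and have bijective antipode. We write $\Delta h=h_1\otimes h_2$, and $H^*$ is a Hopf algebra nondegenerately paired with $H$. No dual bases or dimension counts occur, so the argument can also be read with completed tensor products for formal quantum groups.

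A {\em covariant system} $(B,A)$ is a Hopf algebra $B$ with a left module algebra $A$. For invertible $\chi\in B\otimes B$ put $\Delta_\chi=\chi\Delta(\ )\chi^{-1}$. We call $\chi$ a {\em cocycle} if either counit sends it to $1$ and $\chi_{12}(\Delta\otimes\id)\chi=\chi_{23}(\id\otimes\Delta)\chi$. There is then a twisted covariant system $(B_\chi,A_\chi)$ with coproduct $\Delta_\chi$, product $b\cdot_\chi c=\cdot(\chi^{-1}\la(b\otimes c))$ and unchanged action. A quasitriangular structure $\R$ on $B$ gives one on $B_\chi$, namely $\chi_{21}\R\chi^{-1}$, and $\chi^{-1}$ twists everything back \cite[Sec.~2.3]{Ma:book}. As for the bicharacters of \cite{RS}, the cocycle equation follows from
\begin{equation}\label{test}
(\Delta_\chi\otimes\id)\chi=\chi_{23}\chi_{13},\qquad(\id\otimes\Delta)\chi=\chi_{13}\chi_{12},
\end{equation}
since both of its sides are then $\chi_{23}\chi_{13}\chi_{12}$.

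\subsection{The quantum double and its semidual}

(i) The double $D(H)$ is $H\otimes H^*$ as a vector space, and we write $ha$ for $h\otimes a$. It is generated by the Hopf subalgebras $H$ and $H^{*{\rm op}}$ with relations
\begin{equation}\label{cross}
\<g_1,a_1\>\,g_2a_2=a_1g_1\,\<g_2,a_2\>,\qquad g\in H,\ a\in H^*.
\end{equation}
The covariant system $(D(H),H)$ has action $ha\la\phi=\<\phi_1,a\>h_1\phi_2Sh_2$. Hence
\begin{equation}\label{separate}
\eps(ha\la\phi)=\eps(h)\<\phi,a\>,
\end{equation}
so the numbers $\eps(d\la\phi)$, $d\in D(H)$, determine $\phi\in H$.

(ii) The semidual system $(B,H^*)$ has $B=H^\cop\bicross H$, built on $H\otimes H$ with
\begin{align*}
(\phi\otimes h)(\psi\otimes g)&=\phi h_1\psi Sh_2\otimes h_3g,\\
\Delta(\phi\otimes h)&=\phi_2\otimes h_2\otimes\phi_1h_1Sh_3\otimes h_4,\\
(\phi\otimes h)\la b&=\<S(\phi h_1),b_1\>\,b_2\,\<h_2,b_3\>.
\end{align*}
Let $T=H^\cop\otimes H$ be the tensor product Hopf algebra, acting on $H^*$ by
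\begin{equation}\label{Taction}
(x\otimes y)\la b=\<Sx,b_1\>\,b_2\,\<y,b_3\>.
\end{equation}
The map $\theta_1:T\to B$, $\theta_1(\phi\otimes h)=\phi Sh_1\otimes h_2$, has inverse $\phi\otimes h\mapsto\phi h_1\otimes h_2$. This inverse sends the product and coproduct above to
\[
\phi h_1\psi g_1\otimes h_2g_2,\qquad \phi_2h_2\otimes h_3\otimes\phi_1h_1\otimes h_4,
\]
which are the product and coproduct of the images in $T$. It also visibly matches the actions. Thus $\theta_1$ identifies $(T,H^*)$ with $(B,H^*)$, as in \cite[Prop.~6.2.9]{Ma:book}.

\subsection{Twisting of the covariant systems}

(i) Let $\R=\R^{[1]}\otimes\R^{[2]}$ be a quasitriangular structure on $H$, so that it is invertible and
\begin{equation}\label{qt}
(\Delta\otimes\id)\R=\R_{13}\R_{23},\quad(\id\otimes\Delta)\R=\R_{13}\R_{12},\quad\R\,\Delta h=(\Delta^\cop h)\R.
\end{equation}
We use the elementary consequences that either counit sends $\R$ to $1$, that $(\id\otimes S)\R^{-1}=\R=(S\otimes S)\R$, and that $\R_{21}^{-1}$ also obeys (\ref{qt}). Put $Q=\R_{21}\R$ and define maps $H^*\to H$ by
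\[
Q(a)=(a\otimes\id)Q,\qquad Q'(a)=(\id\otimes a)Q.
\]
Then $\<Q'(a),b\>=\<Q(b),a\>$. Also $Q'=S\circ Q\circ S$, because $(S\otimes S)Q=Q_{21}$. We call $H$ {\em factorisable} if the map $Q$ is bijective. Finally, $\underline{H^*}$ denotes $H^*$ with the product
\begin{equation}\label{under}
b\ud c=b_2c_2\,\<\R,(Sb_1)b_3\otimes Sc_1\>.
\end{equation}

(ii) Define $\pi_\pm:D(H)\to H$ by
\[
\pi_+(ha)=h\,(\id\otimes a)\R,\qquad\pi_-(ha)=h\,(\id\otimes a)\R_{21}^{-1}.
\]
Pair the $H^*$ arguments with the right hand legs in (\ref{qt}). The three axioms then say in turn that $\pi_+$ respects the coproduct of $H^{*{\rm op}}$, its product, and the relations (\ref{cross}). So $\pi_+$ is a Hopf algebra map, and likewise $\pi_-$. Therefore
\[
\theta_2:D(H)\to T,\qquad\theta_2(d)=\pi_-(d_1)\otimes\pi_+(d_2)
\]
preserves products, unit and counit, and restricts to $\Delta$ on $H$.

\begin{lemma}\label{two}
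For $d=ha\in D(H)$ we have
\begin{align}
\R^{-1}\,(d_2\otimes\pi_-(d_1))&=(d_1\otimes\pi_-(d_2))\,\R^{-1}\quad\text{in }D(H)\otimes H,\label{A}\\
(S\pi_-(d_1))\,\pi_+(d_2)&=\eps(h)\,Q'(a).\label{B}
\end{align}
\end{lemma}
{\bf Proof} Both bracketed expressions in (\ref{A}) are multiplicative in $d$, so we may take $d=h$ or $d=a$. For $d=h$ it is the last axiom in (\ref{qt}). For $d=a$ write $\R^{-1}=g\otimes y$, with summation understood. Since $(\Delta\otimes\id)\R^{-1}=\R_{23}^{-1}\R_{13}^{-1}$, the two sides are $\<g_1,a_1\>g_2a_2\otimes y$ and $a_1g_1\<g_2,a_2\>\otimes y$. These agree by (\ref{cross}).

In (\ref{B}) the factor $(Sh_1)h_2$ gives $\eps(h)$. What remains is $(\id\otimes a)(\R_{21}\R)$, because $S\pi_-(a)=(\id\otimes a)\R_{21}$. $\square$

This is all we need for \cite[Thm~2.2]{MO}. Below, $Q^{-1}=Q^{-[1]}\otimes Q^{-[2]}$ is the inverse in $H\otimes H$, and the legs of $B\otimes B$ and $T\otimes T$ are numbered $1$ to $4$.

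\begin{theorem}\label{main}
Let $(H,\R)$ be quasitriangular. Then $\chi_B=\R_{23}^{-1}$ is a cocycle on $B=H^\cop\bicross H$ which twists $H^*$ into $\underline{H^*}$. The map $\theta=\theta_1\theta_2$, explicitly
\begin{equation}\label{theta}
\theta(h\otimes a)=h_1Q^{-[2]}Sh_2\otimes h_3\R^{[1]}\,\<Q^{-[1]}\R^{[2]},a\>,
\end{equation}
is a Hopf algebra map $D(H)\to B_{\chi_B}$, and $Q:\underline{H^*}\to H$ is an algebra map with $Q(\theta(d)\la b)=d\la Q(b)$. If $H$ is factorisable then $\theta$ is bijective, so that
\[
(D(H),H)\cong(D(H),\underline{H^*})\cong(B_{\chi_B},\underline{H^*})
\]
as covariant systems. Moreover, the images of $\R_{13}^{-1}\R_{24}$ and $\R_{31}\R_{24}$ under $\theta_1\otimes\theta_1$ are quasitriangular structures on $B$.
\end{theorem}
{\bf Proof} We work in $T$, where $\chi_B$ corresponds to
\[
\chi=(\Delta\otimes\id)(\R^{-1})\otimes1=(\theta_2\otimes\id)(\R^{-1})\otimes1.
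\]

{\em The twist.} The coproduct of $T$ gives
\[
\Delta\theta_2(d)=\pi_-(d_2)\otimes\pi_+(d_3)\otimes\pi_-(d_1)\otimes\pi_+(d_4)=\theta_2(d_2)\otimes\pi_-(d_1)\otimes\pi_+(d_3).
\]
Applying $\theta_2\otimes\id$ to (\ref{A}), we obtain
\[
\Delta_\chi\theta_2(d)=\theta_2(d_1)\otimes\pi_-(d_2)\otimes\pi_+(d_3)=\theta_2(d_1)\otimes\theta_2(d_2).
\]
The conditions (\ref{test}) are now the inverses of the first two axioms in (\ref{qt}), the second read in $H^\cop$. Either counit sends $\chi$ to $1$. So $\chi$ is a cocycle and $\theta_2:D(H)\to T_\chi$ is a Hopf algebra map. By (\ref{Taction}), the twisted product $(\Delta\R^{[1]}\la b)((\R^{[2]}\otimes1)\la c)$ is (\ref{under}). Thus $\underline{H^*}$ is a $D(H)$-module algebra under $d\la b=\theta_2(d)\la b$.

{\em The module algebras.} For $d=ha$, equations (\ref{Taction}), (\ref{B}) and (\ref{separate}) give
\begin{equation}\label{key}
\eps(d\la b)=\<(S\pi_-(d_1))\pi_+(d_2),b\>=\eps(h)\<Q(b),a\>=\eps(d\la Q(b)).
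\end{equation}
The counit is multiplicative on $H$ and, by (\ref{under}), on $\underline{H^*}$. Hence for all $d,d'\in D(H)$,
\begin{align*}
\eps\big(d\la Q(d'\la b)\big)&=\eps(dd'\la b)=\eps\big(d\la(d'\la Q(b))\big),\\
\eps\big(d\la Q(b\ud c)\big)&=\eps(d_1\la b)\,\eps(d_2\la c)=\eps\big(d\la(Q(b)Q(c))\big).
\end{align*}
These numbers determine elements of $H$, so $Q$ is covariant and multiplicative. Clearly $Q(1)=1$.

{\em Bijectivity.} The map $\kappa(x\otimes y)=x_1\otimes(Sx_2)y$ has inverse $x\otimes y\mapsto x_1\otimes x_2y$. By (\ref{B}),
\[
\kappa\theta_2(h\otimes a)=h\pi_-(a_1)\otimes Q'(a_2).
\]
The map $h\otimes a\mapsto h\pi_-(a_1)\otimes a_2$ has inverse $h\otimes a\mapsto h\,S\pi_-(a_1)\otimes a_2$. If $Q$ is bijective then so is $Q'=S\circ Q\circ S$, and hence so is $\theta_2$.

{\em The formulae.} The element $\theta_2(a)$ is the pairing of $a$ with an auxiliary leg $0$ of
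\[
\R_{01}^{-1}\R_{20}=Q_{01}^{-1}\,\R_{10}\R_{20}.
\]
Since $\R_{10}\R_{20}=\Delta\R^{[1]}\otimes\R^{[2]}$ and $\theta_1((\phi\otimes1)\Delta h)=\phi\otimes h$, this gives (\ref{theta}) for $h=1$. Multiplying by $\theta(h)=1\otimes h$ in $B$ gives the general case. Finally, the flips $\R^{-1}$ and $\R_{21}$ of $\R_{21}^{-1}$ and $\R$ are quasitriangular structures on $H^\cop$. Their tensor products with $\R$ are the two stated structures on $T$. $\square$

The first of these structures has a short form using the product of $B\otimes B$,
\begin{equation}\label{RBD}
(\theta_1\otimes\theta_1)(\R_{13}^{-1}\R_{24})=\R_{14}^{-1}\,\R_{24}\,\R_{23}^{-1}.
\end{equation}
Indeed, $\theta_1^{-1}\otimes\theta_1^{-1}$ sends the right side to $(\R_{14}\R_{13})^{-1}(\R_{14}\R_{13}\R_{24}\R_{23})(\R_{13}\R_{23})^{-1}$.

\section{Computations for the 2+1 models at $q=1$}

We now work over $\mathbb C$. The symbols $H,X_\pm$ denote the usual basis of $\cg=su_2\otimes\mathbb C$, with matrices $\rho(H)={\rm diag}(1,-1)$, $\rho(X_+)=E_{12}$ and $\rho(X_-)=E_{21}$. For $\xi\in\cg$ put $\Delta_0\xi=\xi\otimes1+1\otimes\xi$. In a tensor square, unprimed momenta lie in the first factor and primed ones in the second. We recall the two models in the conventions of \cite[Sec.~3.6]{MO}.

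\subsection{The spin and bicrossproduct covariant systems}

(i) The double $D_0=U(su_2)\ltimes C[SU_2]$ is generated by $\cg$ and the commuting entries of a matrix $t$ of determinant $1$. Writing $\partial_\xi$ for the entrywise commutator with $\xi$, we have
\[
\partial_\xi t=t\rho(\xi)-\rho(\xi)t,\qquad\Delta t=tt',\qquad\Delta\xi=\Delta_0\xi.
\]
It acts covariantly on $U(su_2)$, with $\xi\la\eta=[\xi,\eta]$ and $t\la\eta=\eta\,1+\rho(\eta)$ for $\eta\in\cg$.

(ii) The bicrossproduct $B_0=C[SU_2^*]^\cop\bicross U(su_2)$ is generated by $\cg$ and commuting momenta $\alpha^{\pm1},\beta,\gamma$, with
\[
u=\begin{pmatrix}\alpha&\beta\\ \gamma&\alpha^{-1}(1+\beta\gamma)\end{pmatrix},\qquad\partial_\xi u=u\rho(\xi)-\rho(\xi)u,
\]
and coproduct
\begin{equation}\label{cop0}
\begin{gathered}
\Delta\alpha=\alpha\alpha',\qquad\Delta\beta=\beta+\alpha\beta',\qquad\Delta\gamma=\gamma+\alpha\gamma',\qquad\Delta H=\Delta_0H,\\
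\Delta X_+=1\otimes X_++X_+\otimes\alpha^{-1}+\tfrac12H\otimes\alpha^{-1}\gamma,\\
\Delta X_-=1\otimes X_-+X_-\otimes\alpha^{-1}+\tfrac12H\otimes\alpha^{-1}\beta.
\end{gathered}
\end{equation}
It acts covariantly on $A=U(su_2^*)$, which has relations $[x_\pm,z]=x_\pm$ and $[x_+,x_-]=0$. Let $\eta\mapsto\bar\eta$ be the linear map sending $H,X_\pm$ to $z,x_\pm$. The action on generators is
\begin{equation}\label{act0}
\xi\la\bar\eta=\overline{[\xi,\eta]},\qquad u\la\bar\eta=\bar\eta\,1-\rho(\eta).
\end{equation}

(iii) The twist is an infinite series, so the statement requires a completion. In each model let $\cm$ be the augmentation ideal of the momentum algebra. It is stable under $\partial_\xi$, and we complete the Hopf algebra and its tensor powers in powers of $\cm$. The momentum algebra of $B_0$ becomes $\mathbb C[[\alpha-1,\beta,\gamma]]$. By covariance and induction from the generators, $\cg$ preserves the degree filtration of each spacetime algebra and $\cm$ lowers it. Hence every series below acts as a finite sum.

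\subsection{The twist from the Gauss decomposition}

The matrix of momenta factorises as
\[
u=gf,\qquad g=\alpha^{-1/2}\begin{pmatrix}\alpha&0\\ \gamma&1\end{pmatrix},\qquad f=\alpha^{-1/2}\begin{pmatrix}\alpha&\beta\\0&1\end{pmatrix},
\]
and the momentum coproducts in (\ref{cop0}) say exactly that $\Delta f=ff'$ and $\Delta g=g'g$.

Let $v$ be a matrix of determinant $1$, congruent to the identity modulo $\cm$, whose entries are momenta in tensor factors other than the $i$th. Then $\ln v$ is traceless, so it is an element of $\cg$ with commuting coefficients. Let $E_i(v)$ be its exponential, with $\cg$ placed in the $i$th factor. In a tensor square, and omitting $\rho$, we have
\begin{align}
E_1(v)\,u\,E_1(v)^{-1}&=v^{-1}uv,\label{E2}\\
E_1(v)\,(\Delta_0\xi)\,E_1(v)^{-1}&=1\otimes\xi+\big(v\xi v^{-1}-(\partial_\xi v)v^{-1}\big),\label{E3}
\end{align}
and similarly with the factors exchanged. The conjugation in (\ref{E2}) is entrywise, and the equation is the exponential of the relation for $\partial_\xi u$. The bracket in (\ref{E3}) is read in $\cg\otimes\mathbb C[[\alpha-1,\beta,\gamma]]$. With $Y=\ln v$, its two terms are the Lie series $e^{{\rm ad}Y}\xi$ and $\frac{e^{{\rm ad}Y}-1}{{\rm ad}Y}\partial_\xi Y$, which are the same for matrices as in the enveloping algebra. Likewise $E_i(v)E_i(w)=E_i(vw)$ by the Baker--Campbell--Hausdorff formula.

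\begin{lemma}\label{gauss}
Let $F=E_1(f')=e^{\frac12H\otimes\ln\alpha}\,e^{X_+\otimes\alpha^{-1}\beta}$. Then in $B_0\otimes B_0$,
\[
\Delta u=F(u'u)F^{-1},\qquad\Delta\xi=F(\Delta_0\xi)F^{-1}.
\]
\end{lemma}
{\bf Proof} The entries of $u'$ commute with $F$, so (\ref{E2}) gives
\[
F(u'u)F^{-1}=u'f'^{-1}uf'=g'gff'=\Delta u.
\]
Next, $(\partial_\xi f)f^{-1}=\frac12\alpha^{-1}(\partial_\xi\alpha)H+(\partial_\xi\beta-\alpha^{-1}\beta\,\partial_\xi\alpha)X_+$, so that
\[
\begin{array}{c|c|c}
\xi&f\xi f^{-1}&(\partial_\xi f)f^{-1}\\ \hline
H&H-2\beta X_+&-2\beta X_+\\
X_+&\alpha X_+&(\alpha-\alpha^{-1})X_+-\frac12\alpha^{-1}\gamma H\\
X_-&\alpha^{-1}(X_-+\beta H-\beta^2X_+)&\alpha^{-1}(\frac12\beta H-\beta^2X_+)
\end{array}
\]
Subtracting the last column from the middle one and using (\ref{E3}) gives (\ref{cop0}). $\square$

We can now prove \cite[Cor.~3.1]{MO} in its corrected form.

\begin{theorem}\label{limit}
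The element
\[
\chi_0=F^{-1}=e^{-X_+\otimes\alpha^{-1}\beta}\,e^{-\frac12H\otimes\ln\alpha}
\]
is a cocycle on $B_0$. The assignments $\theta(\xi)=\xi$, $\theta(t)=u^{-1}$ and $\Phi(\eta)=\bar\eta$ extend to an isomorphism of covariant systems $(D_0,U(su_2))\cong((B_0)_{\chi_0},A_{\chi_0})$. Moreover, $B_0$ is quasitriangular with
\begin{equation}\label{R0}
\R_{B_0}=e^{-\gamma\otimes X_-}\,e^{-\frac12\ln\alpha\otimes H}\,e^{-X_+\otimes\alpha^{-1}\beta}\,e^{-\frac12H\otimes\ln\alpha},
\end{equation}
where the products are those of $B_0\otimes B_0$.
\end{theorem}
{\bf Proof} {\em The twist.} The matrix $u^{-1}$ obeys the same relations as $t$. Also $\theta$ sends the local coordinates $t^2{}_2-1,t^1{}_2,t^2{}_1$ to $\alpha-1,-\beta,-\gamma$, so it is an algebra isomorphism. By Lemma~\ref{gauss}, $\Delta_{\chi_0}\xi=\Delta_0\xi$ and $\Delta_{\chi_0}u^{-1}=u^{-1}u'^{-1}$, which is the coproduct of $D_0$. Since $\cg$ is now primitive, $(\Delta_{\chi_0}\otimes\id)F=F_{13}F_{23}$. Since $\Delta f=ff'$, we have $(\id\otimes\Delta)F=F_{12}F_{13}$. Inverting gives (\ref{test}), and either counit sends $F$ to $1$.

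{\em The module algebras.} As $\cm^2$ kills the generators of $A$, we may replace $F$ by $1+\frac12H\otimes(\alpha-1)+X_+\otimes\beta$ when multiplying by one of them on the right. Thus for $y\in A$,
\[
y\cdot_{\chi_0}z=yz-\tfrac12H\la y,\qquad y\cdot_{\chi_0}x_+=yx_+-X_+\la y,\qquad y\cdot_{\chi_0}x_-=yx_-.
\]
The twisted commutators are therefore $[z,x_\pm]_{\chi_0}=\pm2x_\pm$ and $[x_+,x_-]_{\chi_0}=z$, so $\Phi$ extends to an algebra map. Twisting changes products only in lower degree, so $\Phi$ is bijective by the Poincar\'e--Birkhoff--Witt theorem. By (\ref{act0}), $u^{-1}\la\bar\eta=\bar\eta\,1+\rho(\eta)$. Hence $\Phi$ intertwines the actions on the generating submodule $\mathbb C\oplus\cg$, and so everywhere by covariance.

{\em The R-matrix.} The element $L=E_2(t)$ is Drinfeld's quasitriangular structure on $D_0$. Indeed, the first two axioms in (\ref{qt}) hold because $\Delta t=tt'$ and $\cg$ is primitive. For the third, (\ref{E2}) gives $L(tt')L^{-1}=t't$, and (\ref{E3}) shows that $L$ commutes with $\Delta_0\xi$. Applying $\theta$ and twisting back, $B_0$ has the quasitriangular structure
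\[
F_{21}\,E_2(u^{-1})\,F^{-1}=E_2(fu^{-1})\,F^{-1}=E_2(g^{-1})\,E_1(f'^{-1}).
\]
This is (\ref{R0}). $\square$

\subsection{Comparison with the scaling limit}

(i) These elements are the scaling limits considered in \cite{MO}. For $U_q(su_2)$, in the variables of \cite[Sec.~3.1, 3.5]{MO}, one has
\[
\R_{23}=e^{\frac12H\otimes\ln\alpha}\,e_{q^{-2}}^{\,q^{-1/2}q^{H/2}X_+\otimes\alpha^{-1}\beta},\qquad
\R_{14}=e^{\frac12\ln\alpha\otimes H}\,e_{q^{-2}}^{\,q^{1/2}\gamma\otimes q^{-H/2}X_-},
\]
where $e_{q^{-2}}$ is the $q$-exponential. As $q\to1$ with these generators fixed, $\R_{23}^{-1}\to\chi_0$ and $\R_{24}\to1$. So (\ref{RBD}) tends to (\ref{R0}) factor by factor, with no singular terms.

(ii) The twist in \cite[Cor.~3.1]{MO} has $\alpha-1$ in place of $p=\ln\alpha$. This adds $-\frac14H\otimes p^2$ to $\chi_0$, up to terms of third order in the momenta. Since $p$ and $H$ are primitive, the two sides of the cocycle equation then differ by $\frac12H\otimes p\otimes p$ at second order. The correction is therefore necessary.

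(iii) The R-matrix in \cite{MO} is written with momenta ordered to the left, an ordering we denote by colons. In $E_2(g^{-1})E_1(f'^{-1})$ the first tensor factor is already so ordered, so we may compute as if momenta commuted with $\cg$ there. By (\ref{E2}), moving $E_2(g^{-1})$ to the right replaces $u'$ by $gu'g^{-1}$, whose first row is $(\alpha'-\gamma\beta',\alpha\beta')$. This replaces $f'^{-1}$ by a scalar multiple of
\[
\begin{pmatrix}1&-\alpha\beta'\\0&\alpha'-\gamma\beta'\end{pmatrix}
=\begin{pmatrix}1&0\\0&1-\gamma\beta'/\alpha'\end{pmatrix}
\begin{pmatrix}1&-\alpha\beta'/\alpha'\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\0&\alpha'\end{pmatrix}.
\]
Hence
\[
\R_{B_0}={:}\,(1-\gamma\otimes\alpha^{-1}\beta)^{-\frac12H\otimes1}\,e^{-\alpha X_+\otimes\alpha^{-1}\beta}\,e^{-\frac12H\otimes\ln\alpha}\,e^{-\gamma\otimes X_-}\,e^{-\frac12\ln\alpha\otimes H}\,{:}\,.
\]
The first factor is the ordered form of $e^{\frac12\gamma H\otimes\alpha^{-1}\beta}$, because $(\gamma H)^n=\gamma^nH(H+2)\cdots(H+2n-2)$ in $B_0$. We recover the R-matrix of \cite[Cor.~3.1]{MO}, again with $\ln\alpha$ in place of $\alpha-1$.

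\section{Semiclassical limit}

Put $\alpha=e^{\lambda p_0}$, $\beta=\lambda P_+$ and $\gamma=\lambda P_-$. The coefficients of $\lambda$ in $\R_{B_0}$ and in $(\chi_0)_{21}\chi_0^{-1}$ are
\begin{align*}
r_{B_0}&=-\tfrac12(p_0\otimes H+H\otimes p_0)-P_-\otimes X_--X_+\otimes P_+,\\
\chi^c&=\tfrac12(H\otimes p_0-p_0\otimes H)+X_+\otimes P_+-P_+\otimes X_+.
\end{align*}
Their sum is $-p_0\otimes H-P_+\otimes X_+-P_-\otimes X_-$. This is the coefficient of $\lambda$ in $E_2(u^{-1})$, that is, the canonical $r$-matrix of the double. All three agree with \cite[Sec.~4.2]{MO}. The correction does not affect them, since $\alpha-1$ and $\ln\alpha$ coincide to first order.

\end{document}
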